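\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{question}[theo]{Question}

\title{Hyper-K\"{a}hler fourfolds with degree of irrationality three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every projective hyper-K\"{a}hler fourfold of generalized Kummer type having a Lagrangian fibration with a rational section is birationally a triple cover of $\mathbb{P}^4$. The same holds for the Hilbert squares of an $8$-dimensional family of elliptic $K3$ surfaces. Voisin asked whether a hyper-K\"{a}hler fourfold which is very general with fixed Picard number has cohomological degree of irrationality at least $4$. The answer is thus negative for both known deformation types, and already in Picard number $2$. In the last section we answer another of her questions by exhibiting hyper-K\"{a}hler fourfolds of fibering genus $3$.
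\end{abstract}

\section{Introduction}
The degree of irrationality ${\rm irr}(X)$ of a complex projective variety $X$ is the smallest degree of a dominant rational map $X\dashrightarrow\mathbb{P}^{\dim X}$ (see \cite{BDELU}, \cite{CM}). In \cite{voisin}, Voisin studies this number for hyper-K\"{a}hler manifolds, together with several variants. Allowing as target any smooth projective variety of dimension $\dim X$ which is rationally connected, resp.\ which has no nonzero holomorphic form of positive degree, one gets invariants ${\rm RCirr}(X)$, resp.\ ${\rm cohirr}(X)$. The smallest genus and the smallest gonality of the general fiber of a rational fibration of $X$ into curves are denoted by ${\rm fibgen}(X)$ and ${\rm fibgon}(X)$.

For a projective hyper-K\"{a}hler fourfold, one has
\begin{equation}\label{eqlower}
3\leq{\rm cohirr}(X)\leq{\rm RCirr}(X)\leq{\rm irr}(X)
\end{equation}
by Alzati and Pirola \cite{AP} (see also \cite[Lemma 2.1]{voisin}), and
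\begin{equation}\label{eqlowerfib}
3\leq{\rm fibgen}(X),\qquad 3\leq{\rm fibgon}(X)\leq{\rm irr}(X)
\end{equation}
by \cite[Proposition 1.3]{voisin}. Stronger lower bounds for the fibering genus in higher dimension are given in \cite{voisin} and \cite{bai}. In the other direction, the variety of lines of a smooth cubic fourfold satisfies ${\rm fibgen}\leq4$ \cite{voisin} and ${\rm irr}\leq6$ \cite{GK}.

We say that $X$ is \emph{very general with fixed Picard number} if it is very general among the deformations on which ${\rm NS}(X)$ remains algebraic. A nonsymplectic automorphism of order $3$ forces ${\rm cohirr}(X)=3$, but if $X$ is very general with fixed Picard number and $b_2(X)-\rho(X)\geq3$, there is no such automorphism, even a birational one. The following two problems are Question 1.10 and the four-dimensional part of Question 1.6 in \cite{voisin}.

\begin{question}\label{qirr}
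Does ${\rm cohirr}(X)\geq4$ hold for all hyper-K\"{a}hler fourfolds $X$ which are very general with fixed Picard number?
\end{question}

\begin{question}\label{qgen}
Can a hyper-K\"{a}hler fourfold have fibering genus $3$?
\end{question}

Both come from the classification problem: maps of degree $3$ and fibrations of genus $3$ are the hardest cases in the analysis of \cite[Section 4]{voisin}, which is used in \cite{DHMV}. We show that neither case can be excluded by a general bound of this kind. Our main result is

\begin{theo}\label{theokum}
Let $X$ be a projective hyper-K\"{a}hler fourfold of generalized Kummer type, and let $\pi:X\rightarrow\mathbb{P}^2$ be a Lagrangian fibration with a rational section. Then there is a rational map $X\dashrightarrow\mathbb{P}^2\times\mathbb{P}^2$ of degree $3$ whose first component is $\pi$. In particular,
$${\rm irr}(X)={\rm RCirr}(X)={\rm cohirr}(X)={\rm fibgon}(X)=3.$$
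\end{theo}

A different construction applies to the other known deformation type.

\begin{theo}\label{theohilb}
Let $S$ be an elliptic $K3$ surface with a section, a fiber of type ${\rm IV}^*$, ${\rm III}^*$ or ${\rm II}^*$, and two further fibers with at least three components each. Then
$${\rm irr}(S^{[2]})={\rm RCirr}(S^{[2]})={\rm cohirr}(S^{[2]})={\rm fibgon}(S^{[2]})={\rm fibgen}(S^{[2]})=3.$$
\end{theo}

Thus all the inequalities in (\ref{eqlower}) and (\ref{eqlowerfib}) can be equalities at once. The hypotheses of the two theorems hold on complete lattice polarized families, and we get

\begin{coro}\label{coromain}
The answer to Question \ref{qirr} is negative. There are hyper-K\"{a}hler fourfolds $X$ with ${\rm irr}(X)=3$ which are very general with fixed Picard number, in each of the following cases:

(i) $X$ is of generalized Kummer type and $\rho(X)=2$. These have $3$ moduli.

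(ii) $X$ is of $K3^{[2]}$ type and $\rho(X)=13$. These have $8$ moduli.
\end{coro}

In these examples the triple covers are necessarily non-Galois.

Theorem \ref{theohilb} also answers Question \ref{qgen} positively. A larger family of examples is obtained in Section \ref{secgenus}, by making all the fibers of the genus $4$ fibration described in \cite{voisin} singular.

\begin{theo}\label{theoeck}
Let $Y$ be a smooth cubic fourfold with an Eckardt point. Then its variety of lines $F(Y)$ has fibering genus $3$.
\end{theo}

The smooth fibers of $\pi$ in Theorem \ref{theokum} are $(1,3)$-polarized abelian surfaces. Huang, Jiang and Yang \cite{HJY} recently proved that a complex abelian surface has degree of irrationality $3$ exactly when it has a polarization of type $(1,d)$ with $d\mid6$. The existence of a map of degree $3$ on each smooth fiber separately is therefore due to them. This only gives a map on a finite base change of $X$, which is in general no longer hyper-K\"{a}hler. The point here is to construct one over the field $\mathbb{C}(\mathbb{P}^2)$ itself, with rational target. We do this directly in Section \ref{secab}, without using \cite{HJY}, and we make no claim that the resulting maps are new over an algebraically closed field. The use of a pencil of trigonal curves goes back to Tokunaga and Yoshihara \cite{TY}, and the use of products of functions with triple zeros was suggested by Lee's map on a product of two elliptic curves \cite{lee}.

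Our results do not reach Picard number $1$, where Questions \ref{qirr} and \ref{qgen} are left undecided. Nor do we address the six-dimensional part of \cite[Question 1.6]{voisin}, or Pacienza's question on coverings by elliptic curves \cite[Question 1.2]{voisin}.

\section{Lagrangian fibrations of generalized Kummer type}

\subsection{Abelian surfaces with a rational point of order three}\label{secab}
In this section, $K$ is any field containing $\mathbb{C}$ and $\overline{K}$ is an algebraic closure. A polarization of an abelian variety $P$ over $K$ is a $K$-homomorphism $P\rightarrow\widehat{P}$ which is induced over $\overline{K}$ by an ample line bundle. We will prove

\begin{prop}\label{proab}
Let $P$ be an abelian surface over $K$ containing no elliptic curve defined over $K$. Let $\lambda$ be a polarization of type $(1,3)$ on $P$, and assume that ${\rm Ker}\,\lambda$ contains a point $\kappa\in P(K)$ of order $3$. Then there is a rational map $P\dashrightarrow\mathbb{P}^2_K$ of degree $3$ defined over $K$.
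\end{prop}

The main step concerns the principally polarized surface $P/\langle\kappa\rangle$.

\begin{lemm}\label{leppav}
Let $(J,\theta)$ be a principally polarized abelian surface over $K$ containing no elliptic curve defined over $K$, and let $\tau\in J(K)$ be of order $3$. There exist $h,\,\nu\in K(J)^*$ such that:

(i) The map $(h,\nu):J\dashrightarrow\mathbb{A}^2_K$ is dominant of degree $3$.

(ii) ${\rm div}\,\nu=3D$, where the class of $D$ in $\widehat{J}$ is $\pm\theta(\tau)$.
\end{lemm}

\begin{proof}
By Weil's theorem (see \cite[Theorem 3.1]{GGR}), $(J,\theta)$ is over $K$ the Jacobian of a smooth curve of genus $2$, a product of two elliptic curves, or the Weil restriction of an elliptic curve over a quadratic extension. The second case is excluded by assumption. In the other two, we define $h$ and $\nu$ over $K$. To prove (i), we check over $\overline{K}$ that the general level curve of $h$ is irreducible and that $\nu$ has degree $3$ on it.

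\vspace{0.3cm}

{\it Case where $J$ is the Jacobian of a curve $\Gamma$ of genus $2$.} We denote the hyperelliptic involution by $r\mapsto r'$, and identify $\Gamma^{(2)}$ birationally with $J$ by $r_1+r_2\mapsto r_1+r_2-K_\Gamma$. As $\tau\neq0$, the class $K_\Gamma+\tau$ contains a unique effective divisor $p+q$. This divisor is defined over $K$, and $q\neq p'$. We allow $p=q$.

Neither $p$ nor $q$ is a Weierstrass point. Indeed, if $p=p'$, the equality $2\tau=-\tau$ reads $2q\sim p+q'$. This class is not canonical, so $2q=p+q'$ as divisors. Hence $q=p=p'$, a contradiction. In particular,
\begin{equation}\label{eqdisjoint}
\{p,q\}\cap\{p',q'\}=\emptyset.
\end{equation}

Let $x\in K(\Gamma)$ be a function of degree $2$ which is finite at $p$ and $q$, and let
$$H(T)=(T-x(p))(T-x(q))\in K[T].$$
Since $3\tau=0$, there is a function $\varphi\in K(\Gamma)$ with
${\rm div}\,\varphi=3(p+q-x^*(\infty))$.
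We define functions $u,\,h,\,\nu\in K(\Gamma^{(2)})=K(J)$ by
\begin{equation}\label{eqdefh}
(T-x(r_1))(T-x(r_2))=H(T)+u\,(T+h),\qquad \nu=\frac{\varphi(r_1)\varphi(r_2)}{u^3}.
\end{equation}
For $r\in\Gamma$, let $\Theta_r\subset J$ be the image of $r+\Gamma$. If $x^*(\infty)=o+o'$, the divisor of $\varphi(r_1)\varphi(r_2)$ on $J$ is $3(\Theta_p+\Theta_q-\Theta_o-\Theta_{o'})$. So (ii) follows from the theorem of the square.

Let now $c\in\overline{K}$ be general, and let $\epsilon$ be the involution of $\mathbb{P}^1$ associated with the degree $2$ function $H(T)/(T+c)$. It exchanges $x(p)$ and $x(q)$. By (\ref{eqdefh}), the level curve $h=c$ is birationally the quotient, by the exchange of the two factors, of
$$C=\{(r_1,r_2)\in\Gamma\times\Gamma,\ x(r_2)=\epsilon(x(r_1))\}.$$
As $\epsilon(\infty)=-c$, distinct values of $c$ give distinct involutions. Hence $\epsilon$ does not preserve the set of six branch points of $x$, and $C$ is irreducible.

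Consider the function $z=\varphi/(x-x(p))^3$ on $\Gamma_{\overline{K}}$, whose divisor is $3q-3p'$. Putting $T=x(p)$ in (\ref{eqdefh}), we get
$$\nu_{\mid C}=(x(p)+c)^3\,z(r_1)z(r_2).$$
Both projections $C\rightarrow\Gamma$ are \'{e}tale over $p,\,p',\,q,\,q'$, because $x$ is \'{e}tale at these points. We thus have on $C$
\begin{align*}
{\rm div}\,z(r_1)&=3\big[(q,p)+(q,p')-(p',q)-(p',q')\big],\\
{\rm div}\,z(r_2)&=3\big[(p,q)+(p',q)-(q,p')-(q',p')\big].
\end{align*}
Four terms cancel in the sum, which leaves
$${\rm div}\,\nu_{\mid C}=3\big[(p,q)+(q,p)\big]-3\big[(p',q')+(q',p')\big].$$
By (\ref{eqdisjoint}), $\nu$ has degree $6$ on $C$, hence degree $3$ on its quotient.

\vspace{0.3cm}

{\it Case where $J$ is the Weil restriction of an elliptic curve $E$ over a quadratic extension $K'=K(\vartheta)$.} Then $\tau$ is a point of order $3$ in $E(K')$, so $E$ has an equation
$$y^2+a_1xy+a_3y=x^3$$
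over $K'$ with $\tau=(0,0)$. We have ${\rm div}\,y=3[\tau]-3[0]$ and ${\rm div}\,x=[\tau]+[-\tau]-2[0]$. We use indices $1,\,2$ for the two $K$-embeddings of $K'$ in $\overline{K}$, so that $J_{\overline{K}}=E_1\times E_2$. The formulas
$$x_i=u\,(\vartheta_i+h)\quad(i=1,2),\qquad \nu=\frac{y_1y_2}{u^3}$$
define Galois invariant functions $u,\,h,\,\nu$, and (ii) is clear.

The general level curve of $h$ is given by $x_2=cx_1$ with $c$ general. It is the fiber product of two double covers of $\mathbb{P}^1$ with different branch loci, hence is irreducible. On its normalization, $\nu$ is a constant multiple of $y_1y_2/x_1^3$. This function has neither zero nor pole over $x_1=\infty$, where ${\rm ord}\,y_i=\frac32{\rm ord}\,x_1$. Over $x_1=0$ lie the four points $(\pm\tau_1,\pm\tau_2)$, at which $x_1$ is a local coordinate. The divisor of $\nu$ is thus $3(\tau_1,\tau_2)-3(-\tau_1,-\tau_2)$, and $\nu$ has degree $3$.
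\end{proof}

\begin{proof}[Proof of Proposition \ref{proab}]
Let $\psi:P\rightarrow J=P/\langle\kappa\rangle$ be the quotient map. A cyclic subgroup of ${\rm Ker}\,\lambda$ is isotropic for the commutator pairing, so $\lambda=\widehat{\psi}\circ\theta\circ\psi$ for a polarization $\theta$ of $J$. It is principal for degree reasons, and defined over $K$ since this equality determines it. The kernel of $\widehat{\psi}$ is the Cartier dual $\mu_3$ of $\mathbb{Z}/3$, which is constant as $K\supset\mathbb{C}$. It is therefore generated by $\theta(\tau)$ for some $\tau\in J(K)$ of order $3$. Let $h,\,\nu$ be given by Lemma \ref{leppav}.

The cover $\psi$ is \'{e}tale and cyclic over $K$. By Kummer theory, $K(P)$ is obtained from $K(J)$ by adjoining the cube root of a function $\nu_0$ with ${\rm div}\,\nu_0=3D_0$. The divisor $\psi^*D_0$ is principal, while $D_0$ is not principal over $\overline{K}$, because $P$ is geometrically connected. So the class of $D_0$ is $\pm\theta(\tau)$. A divisor on $J$ which is defined over $K$ and principal over $\overline{K}$ is principal over $K$. Hence Lemma \ref{leppav}(ii) gives $\nu_0^{\pm1}=a\nu g^3$ with $a\in K^*$ and $g\in K(J)^*$, that is,
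$$K(P)=K(J)(w),\qquad w^3=a\nu.$$
By Lemma \ref{leppav}(i), we have $[K(P):K(h,\nu)]=9$. As $[K(h,w):K(h,\nu)]=3$, the map $(h,w):P\dashrightarrow\mathbb{A}^2_K$ has degree $3$.
\end{proof}

\subsection{Proof of Theorem \ref{theokum}}
Let $\pi:X\rightarrow\mathbb{P}^2$ be as in the theorem, let $f=c_1(\pi^*\mathcal{O}(1))$, and let $q_X$ be the Beauville--Bogomolov form, so that $q_X(f)=0$ and $\int_X\alpha^4=9q_X(\alpha)^2$. We use the following two results.

\begin{enumerate}
\item[(a)] (Wieneck \cite[Theorem 1.1]{wieneck}.) There is a class $\ell\in H^2(X,\mathbb{Z})$ with $q_X(\ell,f)=1$, and the primitive polarization induced on a smooth fiber by an ample class of $X$ has type $(1,3)$.
\item[(b)] (Hassett and Tschinkel \cite[Theorem 2.1]{HT}.) The group of automorphisms acting trivially on $H^2$ is a deformation invariant. Applying this to the translations of order $3$ on a generalized Kummer fourfold, we get a faithful action of $G=(\mathbb{Z}/3)^4$ on $X$ which is trivial on $H^2(X,\mathbb{Z})$.
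\end{enumerate}

Let $K=\mathbb{C}(\mathbb{P}^2)$. The rational section makes $X$ an abelian scheme $X^0\rightarrow B^0$ over a dense Zariski open set $B^0\subset\mathbb{P}^2$. Let $P$ be its generic fiber. The primitive polarization in (a) is monodromy invariant, so it defines a polarization $\lambda$ of $P$ over $K$, of type $(1,3)$.

\begin{lemm}\label{lerestr}
The class $\ell$ restricts to $\pm\lambda$ on the fibers $X_b$, $b\in B^0$, and $P$ contains no elliptic curve defined over $K$.
\end{lemm}

\begin{proof}
Polarizing the Fujiki relation gives
\begin{equation}\label{eqfujiki}
\int_{X_b}\alpha\alpha'=\int_Xf^2\alpha\alpha'=6\,q_X(\alpha,f)\,q_X(\alpha',f)
\end{equation}
for $\alpha,\,\alpha'\in H^2(X,\mathbb{R})$. Since $X_b$ is Lagrangian, all these classes restrict to classes of type $(1,1)$. By (\ref{eqfujiki}) and the Hodge index theorem, those orthogonal to $f$ restrict to $0$. The image of $H^2(X,\mathbb{Z})$ in $H^2(X_b,\mathbb{Z})$ is thus contained in $\mathbb{Z}\lambda$. The first statement follows since $\int_{X_b}\ell^2=6=\lambda^2$. An elliptic curve in $P$ would give a divisor on $X$ whose restriction to $X_b$ is not a multiple of $\lambda$.
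\end{proof}

The relation between $G$ and the kernel of the polarization is studied in general by Kim \cite{kim}. We include a proof of what we need.

\begin{lemm}\label{lekappa}
There is a point $\kappa\in P(K)$ of order $3$ with $\lambda(\kappa)=0$.
\end{lemm}

\begin{proof}
The group $G$ preserves $\pi^*\mathcal{O}(1)$, so it acts on $\mathbb{P}^2$ compatibly with $\pi$. A finite $3$-subgroup of ${\rm SL}_3(\mathbb{C})$ is monomial, hence has a diagonalizable subgroup of index at most $3$. It follows that $(\mathbb{Z}/3)^4$ does not embed in ${\rm PGL}_3(\mathbb{C})$, so some $g\in G$ of order $3$ satisfies $\pi\circ g=\pi$. As $g$ is symplectic, the isomorphism $\pi^*\Omega_{B^0}\cong T_{X^0/B^0}$ shows that $g$ fixes the vector fields on each $X_b$. Hence $g$ is the translation by a point $\kappa\in P(K)$ of order $3$.

The class $\ell$ need not be algebraic, so we use a $C^\infty$ Hermitian line bundle $\mathcal{L}$ on $X^0$ with $c_1(\mathcal{L})=\ell$. It has a unitary connection whose curvature is translation invariant on each fiber: start from any unitary connection and correct it using the Green operators of a smooth family of flat metrics on the fibers. By Lemma \ref{lerestr}, this curvature is up to sign the alternating form $E_b$ of $\lambda$ on $H_1(X_b,\mathbb{R})$. The induced connection on $\mathcal{M}=g^*\mathcal{L}\otimes\mathcal{L}^{-1}$ is then flat on $X_b$, with holonomy
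$$v\mapsto\exp\big(\pm2\pi i\,E_b(\tilde{\kappa}_b,v)\big),\qquad v\in H_1(X_b,\mathbb{Z}),$$
where $\tilde{\kappa}_b\in\frac13H_1(X_b,\mathbb{Z})$ lifts $\kappa(b)$.

Since $g^*\ell=\ell$, the bundle $\mathcal{M}$ is trivial. Its connection is thus $d+2\pi i\,\omega$ for a real $1$-form $\omega$ on $X^0$ which is closed on the fibers. The classes $[\omega_{\mid X_b}]\in H^1(X_b,\mathbb{R})$ vary continuously with $b$, and satisfy
\begin{equation}\label{eqhol}
[\omega_{\mid X_b}]\equiv\pm E_b(\tilde{\kappa}_b,\cdot)\quad{\rm mod}\ H^1(X_b,\mathbb{Z}).
\end{equation}
They lie in $\frac13H^1(X_b,\mathbb{Z})$, so they form a flat section of $R^1\pi_*\mathbb{Q}$ on $B^0$. This section vanishes by the global invariant cycle theorem, because $b_1(X)=0$. By (\ref{eqhol}), $E_b(\tilde{\kappa}_b,\cdot)$ is integral, which means that $\lambda(\kappa)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theokum}]
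By Lemmas \ref{lerestr} and \ref{lekappa}, Proposition \ref{proab} applies to $P$. It provides a map $X\dashrightarrow\mathbb{P}^2\times\mathbb{P}^2$ of degree $3$ over $\mathbb{P}^2$. Hence ${\rm irr}(X)\leq3$, and we conclude by (\ref{eqlower}) and (\ref{eqlowerfib}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coromain}(i)]
We use the fibrations introduced by Debarre \cite{debarre}. Let $(A,L)$ be a very general $(1,3)$-polarized abelian surface, so that ${\rm NS}(A)=\mathbb{Z}L$ and the general curve $C\in|L|\cong\mathbb{P}^2$ is smooth of genus $4$. The sheaf $\mathcal{O}_C$ is stable, and its Mukai vector $v=(0,L,-3)$ is primitive with $v^2=6$. By \cite[Theorems 0.1 and 0.2]{yoshioka}, any fiber $X$ of the Albanese map of the moduli space $M(v)$ is a projective hyper-K\"{a}hler fourfold of generalized Kummer type, and $H^2(X,\mathbb{Z})$ is Hodge isometric to $v^\perp\subset H^{\rm even}(A,\mathbb{Z})$.

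As $|L|$ is rational, the sheaves $\mathcal{O}_C$ all lie in the same fiber $X$. The determinant is constant on $X$, so the support defines a morphism $\pi:X\rightarrow|L|$, with rational section $C\mapsto\mathcal{O}_C$. This section forces the Stein factorization of $\pi$ to be trivial, and $\pi$ is a Lagrangian fibration by \cite{matsushita}. Thus ${\rm irr}(X)=3$ by Theorem \ref{theokum}.

Finally, $X$ and $A$ have the same transcendental Hodge structure, of rank $5$. So $\rho(X)=2$, and as $(A,L)$ varies, the period of $X$ fills an open set of the $3$-dimensional period domain of ${\rm NS}(X)^\perp$. Hence $X$ is very general with fixed Picard number.
\end{proof}

\section{Hilbert squares of elliptic $K3$ surfaces}

\subsection{Secant directions}
Let $Q\subset\mathbb{A}^4$ be the quadric $z=st$, the coordinates being $(s,t,z,w)$. For a polynomial $g(s,t,z,w)$ of degree at most $2$, let $S_g\subset Q$ be the surface
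\begin{equation}\label{eqSg}
z=st,\qquad w^3=g(s,t,z,w).
\end{equation}
To an unordered pair of points $(s_i,t_i,z_i,w_i)$, $i=1,\,2$, we associate the direction of the line joining them, given by
$$\alpha=\frac{t_1-t_2}{s_1-s_2},\qquad\beta=\frac{w_1-w_2}{s_1-s_2},\qquad\gamma=\frac{z_1-z_2}{s_1-s_2},$$
and the number
$$\xi=\beta\,\frac{s_1+s_2}{2}+\sqrt{-3}\,\frac{w_1+w_2}{2}.$$

\begin{prop}\label{prosec}
Assume that $S_g$ is integral. Then $(\alpha,\beta,\gamma,\xi):S_g^{(2)}\dashrightarrow\mathbb{A}^4$ is dominant of degree at most $3$. The components of the general fiber of $(\alpha,\beta,\gamma)$ are birational to plane curves of degree at most $4$.
\end{prop}

\begin{proof}
Write the two points as $m\pm\delta v$, where $v=(1,\alpha,\gamma,\beta)$ and where, in this proof, $m=(s,t,z,w)$ denotes their midpoint. Put $e=\delta^2$. For $\alpha e\neq0$, both points lie on $Q$ if and only if $\gamma=t+\alpha s$ and $z=st+\alpha e$, that is,
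\begin{equation}\label{eqte}
t=\gamma-\alpha s,\qquad e=s^2+\frac{z-\gamma s}{\alpha}.
\end{equation}
Thus $(\alpha,\beta,\gamma,s,z,w)$ identifies an open set of $Q^{(2)}$ with the open set $\{\alpha e\neq0\}$ of $\mathbb{A}^6$.

Let $g_2$ be the quadratic part of $g$. Separating odd and even terms in $\delta$, we see that both points lie on $S_g$ if and only if
\begin{align}
3\beta w^2+\beta^3e&=\partial_vg(m),\label{eqodd}\\
w^3+3\beta^2we&=g(m)+e\,g_2(v).\label{eqeven}
\end{align}
For $\beta\neq0$, we replace $s,\,w$ by the coordinates
$$\xi=\beta s+\sqrt{-3}\,w,\qquad\eta=\beta s-\sqrt{-3}\,w,$$
so that $\xi\eta=\beta^2s^2+3w^2$. The right hand side of (\ref{eqodd}) has degree at most $1$ in $m$. Using (\ref{eqte}), this equation becomes
\begin{equation}\label{eqz}
\mu\,z=\beta\,\xi\eta+l(\xi,\eta),\qquad\mu:=\partial_z\partial_vg-\beta^3/\alpha,
\end{equation}
where $l$ has degree at most $1$ and coefficients in $\mathbb{C}[\alpha^{\pm1},\beta,\gamma]$. As $\partial_z\partial_vg$ is a polynomial in $\alpha,\,\beta,\,\gamma$, the function $\mu$ is not identically zero.

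Let $V$ be the subset of $\{\alpha\beta\mu\neq0\}\subset\mathbb{A}^6$ defined by (\ref{eqodd}) and (\ref{eqeven}). Eliminating $z$ by (\ref{eqz}), we identify $V$ with the hypersurface
$$\Phi:=w^3+3\beta^2we-g(m)-e\,g_2(v)=0$$
in the open set $\{\alpha\beta\mu\neq0\}$ of the space with coordinates $(\alpha,\beta,\gamma,\xi,\eta)$. The total degree of $\Phi$ in $(\xi,\eta)$ is at most $4$. Moreover, each of $s,\,t,\,z,\,w$ and $e-s^2$ has degree at most $1$ in $\eta$. Hence $\Phi-(w^3+3\beta^2s^2w)$ has degree at most $2$ in $\eta$. Since $\beta s=(\xi+\eta)/2$ and $w=(\xi-\eta)/(2\sqrt{-3})$, we get
$$\Phi=-\frac{1}{3\sqrt{-3}}\,\eta^3+(\hbox{terms of degree at most $2$ in $\eta$}).$$
So $V$ has pure dimension $4$, and is finite over an open set of $\mathbb{A}^4$, with at most three points in each fiber.

A point of $V$ with $e=0$ consists of a point $m\in S_g$ and a direction in the Zariski tangent space of $S_g$ at $m$. As $S_g$ is a reduced surface in the smooth threefold $Q$, these points form a set of dimension at most $3$. Hence $V\cap\{e\neq0\}$ is dense in $V$. It is also a nonempty open subset of the irreducible variety $S_g^{(2)}$, and both statements follow.
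\end{proof}

\subsection{Proof of Theorem \ref{theohilb}}
We first put the surface in the form (\ref{eqSg}).

\begin{lemm}\label{lenormal}
A $K3$ surface $S$ as in Theorem \ref{theohilb} is birational to an integral surface $S_g$.
\end{lemm}

\begin{proof}
Choose a coordinate $s$ on the base such that the fiber of type ${\rm IV}^*$, ${\rm III}^*$ or ${\rm II}^*$ is at $\infty$ and the two other given fibers are at $0$ and $1$. Put $p=s(s-1)$. The coefficients of a Weierstrass equation
$$y^2=x^3+A(s)x+B(s)$$
are sections of $\mathcal{O}(8)$ and $\mathcal{O}(12)$ vanishing at $\infty$ to order at least $3$ and $4$ respectively. Thus $\deg A\leq5$ and $\deg B\leq8$.

Over each of $s=0,\,1$, the Weierstrass model has a rational double point which is not of type $A_1$, because the fiber has at least three components. After translating $x$ by a polynomial of degree at most $1$, both singular points lie on $x=y=0$. The equation becomes
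$$y^2=x^3+c_2x^2+c_4px+c_6p^2,\qquad\deg c_2\leq1,\ \deg c_4\leq3,\ \deg c_6\leq4.$$
At each of the two points, $(x,y,p)$ are local coordinates and the quadratic part of the equation is degenerate. So the binary form $c_2(i)x^2+c_4(i)xp+c_6(i)p^2$ is a square $(h_ix+k_ip)^2$ for $i=0,\,1$. Let $h,\,k\in\mathbb{C}[s]$ be of degree at most $1$, with $h(i)=h_i$ and $k(i)=k_i$. Then
$$c_2=h^2+pa_2,\qquad c_4=2hk+pa_4,\qquad c_6=k^2+pa_6,$$
where $a_2$ is constant, $\deg a_4\leq1$ and $\deg a_6\leq2$. The equation now reads
$$y^2-(hx+kp)^2=x^3+a_2px^2+a_4p^2x+a_6p^3.$$
Substituting $x=pw$, $y=p(hw+k+pt)$ and dividing by $p^3$, we obtain
\begin{equation}\label{eqnormal}
w^3=pt^2+2hwt+2kt-a_2w^2-a_4w-a_6.
\end{equation}
With $z=st$, we have $pt^2=z^2-zt$, and $ht$, $kt$ are linear in $t$ and $z$. So the right hand side of (\ref{eqnormal}) has degree at most $2$ in $(s,t,z,w)$. The surface (\ref{eqnormal}) is isomorphic to the affine Weierstrass model over $p\neq0$. Its equation is monic in $w$, so it has no component contained in $p=0$, and it is therefore integral.
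\end{proof}

\begin{proof}[Proof of Theorem \ref{theohilb}]
By Lemma \ref{lenormal}, $S^{[2]}$ is birational to $S_g^{(2)}$. Proposition \ref{prosec} gives ${\rm irr}(S^{[2]})\leq3$ and, after Stein factorization, ${\rm fibgen}(S^{[2]})\leq3$. We conclude by (\ref{eqlower}) and (\ref{eqlowerfib}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coromain}(ii)]
Consider the lattice
$$\Lambda=U\oplus E_6(-1)\oplus A_2(-1)\oplus A_2(-1)$$
of rank $12$. The Dynkin diagrams $E_6$ and $A_2+A_2$ are subdiagrams of $E_8$, so $\Lambda$ embeds primitively in the $K3$ lattice $U^3\oplus E_8(-1)^2$. By the surjectivity of the period map, a very general point of the $8$-dimensional period domain of $\Lambda^\perp$ is the period of a $K3$ surface $S$ with ${\rm NS}(S)=\Lambda$. The summand $U$ gives an elliptic fibration with a section, whose reducible fibers correspond to the irreducible components of the root system of $U^\perp\subset\Lambda$ (see \cite[Chapters 11 and 14]{huybrechts}). There is thus one fiber of type ${\rm IV}^*$ and two of type ${\rm I}_3$ or ${\rm IV}$, and Theorem \ref{theohilb} applies. As $S$ and $S^{[2]}$ have the same transcendental Hodge structure, $S^{[2]}$ is very general with fixed Picard number $13$.
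\end{proof}

\section{Fibrations into curves of genus three}\label{secgenus}
A point of a smooth cubic fourfold $Y$ is an Eckardt point if the tangent hyperplane section is a cone with vertex at this point. By \cite[Section 1]{LPZ}, such a cubic has an equation
$$F=f(x_0,\ldots,x_4)+x_4x_5^2=0,$$
and the cubic surface $\Sigma=\{f=x_4=x_5=0\}$ is smooth. The hyperplane section $T=Y\cap\{x_4=0\}$ is the cone over $\Sigma$. Following the example in the introduction of \cite{voisin}, we consider the map
$$\phi:F(Y)\dashrightarrow T$$
which sends a line not contained in $T$ to its intersection point with $T$.

\begin{proof}[Proof of Theorem \ref{theoeck}]
Let $y=(s,u)$ be a general point of $T$, where $s=(1,s_1,s_2,s_3,0)$ is a general point of $\Sigma$ and $u\neq0$. A line through $y$ not contained in $\{x_4=0\}$ is spanned by $y$ and a unique vector $(v,v_5)$ with $v=(0,v_1,v_2,v_3,1)$. Write
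$$f(s+rv)=r\,a(v)+r^2\,b(v)+r^3\,c(v),$$
where $a,\,b,\,c$ have degrees at most $1,\,2,\,3$ in $(v_1,v_2,v_3)$. Then
$$F\big(y+r(v,v_5)\big)=r\,(a+u^2)+r^2\,(b+2uv_5)+r^3\,(c+v_5^2).$$
The line lies in $Y$ when the three coefficients vanish. Since $\Sigma$ is smooth at $s$, the equation $a+u^2=0$ defines a plane $\Pi\subset\mathbb{A}^3$, parallel to the tangent plane of $\Sigma$ at $s$. The second equation determines $v_5$. The fiber of $\phi$ over $y$ is thus the subset of $\Pi$ defined by
$$b^2+4u^2c=0.$$
The degree $4$ part of this equation is the square of the second fundamental form of $\Sigma$ at $s$, which is nonzero as $\Sigma$ is not a plane. So $\phi$ is dominant and its general fiber is an affine plane quartic. After Stein factorization we get ${\rm fibgen}(F(Y))\leq3$, and equality holds by (\ref{eqlowerfib}).
\end{proof}

\begin{rema}{\rm
By \cite{LPZ}, cubic fourfolds with an Eckardt point carry a lattice of algebraic classes of rank $7$ in $H^4$, and their periods fill an open set of the corresponding $14$-dimensional period domain. By the Beauville--Donagi isomorphism \cite{BD}, for a very general such $Y$, the fourfold $F(Y)$ is very general with fixed Picard number $7$. So the answer to Question \ref{qgen} remains positive under the genericity assumption of Question \ref{qirr}, with a transcendental lattice of rank $16$.}
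\end{rema}

\begin{thebibliography}{99}
\bibitem{AP} A. Alzati, G. P. Pirola. On the holomorphic length of a complex projective variety, Arch. Math. 59 (1992).
\bibitem{bai} C. Bai. Hodge theory, algebraic cycles of hyper-K\"{a}hler manifolds, Chapter 3, arXiv:2407.19488.
\bibitem{BDELU} F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, B. Ullery. Measures of irrationality for hypersurfaces of large degree, Compos. Math. 153 (2017).
\bibitem{BD} A. Beauville, R. Donagi. La vari\'{e}t\'{e} des droites d'une hypersurface cubique de dimension $4$, C. R. Acad. Sci. Paris 301 (1985).
\bibitem{CM} N. Chen, O. Martin. A primer on measures of irrationality, arXiv:2509.03783.
\bibitem{debarre} O. Debarre. On the Euler characteristic of generalized Kummer varieties, Amer. J. Math. 121 (1999).
\bibitem{DHMV} O. Debarre, D. Huybrechts, E. Macr\`{\i}, C. Voisin. Computing Riemann--Roch polynomials and classifying hyper-K\"{a}hler fourfolds, J. Amer. Math. Soc. 37 (2024).
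\bibitem{GGR} J. Gonz\'{a}lez, J. Gu\`{a}rdia, V. Rotger. Abelian surfaces of ${\rm GL}_2$-type as Jacobians of curves, Acta Arith. 116 (2005).
\bibitem{GK} F. Gounelas, A. Kouvidakis. On some invariants of cubic fourfolds, arXiv:2008.05162.
\bibitem{HT} B. Hassett, Yu. Tschinkel. Hodge theory and Lagrangian planes on generalized Kummer fourfolds, Mosc. Math. J. 13 (2013).
\bibitem{HJY} S. Huang, Z. Jiang, X. Yang. Degree of irrationality of abelian surfaces, arXiv:2609.02169.
\bibitem{huybrechts} D. Huybrechts. {\it Lectures on $K3$ surfaces}, Cambridge University Press (2016).
\bibitem{kim} Y.-J. Kim. The dual Lagrangian fibration of known hyper-K\"{a}hler manifolds, arXiv:2109.03987.
\bibitem{LPZ} R. Laza, G. Pearlstein, Z. Zhang. On the moduli space of pairs consisting of a cubic threefold and a hyperplane, Adv. Math. 340 (2018), arXiv:1710.08056.
\bibitem{lee} Y. Lee. Degree of irrationality of a product of two elliptic curves, arXiv:2608.22178.
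\bibitem{matsushita} D. Matsushita. On fibre space structures of a projective irreducible symplectic manifold, Topology 38 (1999); Addendum, Topology 40 (2001).
\bibitem{TY} H. Tokunaga, H. Yoshihara. Degree of irrationality of abelian surfaces, J. Algebra 174 (1995).
\bibitem{voisin} C. Voisin. On fibrations and measures of irrationality of hyper-K\"{a}hler manifolds, arXiv:2201.07037.
\bibitem{wieneck} B. Wieneck. Monodromy invariants and polarization types of generalized Kummer fibrations, Math. Z. 290 (2018).
\bibitem{yoshioka} K. Yoshioka. Moduli spaces of stable sheaves on abelian surfaces, Math. Ann. 321 (2001).
\end{thebibliography}

\end{document}
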